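\documentclass{amsart}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{itheorem}{Informal Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Geometric Ergodicity of Ensemble Langevin via Residuals]{Geometric Ergodicity of Affine Invariant Ensemble Langevin via Regression Residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine invariant ensemble Langevin dynamics move $N$ particles in $\R^d$ with their empirical covariance as preconditioner. Tan and Chen recently proved geometric ergodicity for $N\ge d+2$, when the potential has bounded Hessian and is strongly convex outside a ball. We give a short proof of their theorem. We measure the collapse of the covariance by the residual obtained from regressing one coordinate of the ensemble on the others. Without a potential, the logarithm of this residual is a Brownian motion with drift, and the drift is read off from the trace of an orthogonal projection. A Foster--Lyapunov condition then follows from a single estimate. We need neither the Hessian of the inverse covariance, nor a case analysis, nor a separate argument for $N=d+2$. The condition holds for a sharp range of weights, which includes those of Tan and Chen up to constant factors.
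\end{abstract}

\maketitle

\section{Introduction}
Consider the problem of sampling from a density $\pi\propto e^{-f}$ on $\R^d$. Langevin dynamics become slow when $\pi$ is strongly anisotropic, and one remedy is to let an ensemble of particles estimate the shape of the target. Write $X\in\R^{N\times d}$ for the matrix with rows $x_1,\dots,x_N$, and set
\[
\bar x=\frac1N\sum_{i=1}^N x_i,\qquad \delta_i=x_i-\bar x,\qquad C=C(X)=\frac1N\sum_{i=1}^N\delta_i\delta_i^\top .
\]
With independent Brownian motions $B_i$ in $\R^d$, the \emph{affine invariant ensemble Langevin dynamics} (ALDI) of \cite{GNR} read
\begin{equation}\label{eq:aldi}
dx_i=\Big[-C\nabla f(x_i)+\frac{d+1}{N}\,\delta_i\Big]dt+\sqrt{2C}\,dB_i,\qquad i=1,\dots,N.
\end{equation}
They are designed to sample $\Pi_*=\pi^{\otimes N}$, and their state space is $\M=\{X:\det C(X)>0\}$.

The noise degenerates at the boundary of $\M$, so a convergence rate requires that a nearly flat ensemble spread out again quickly. Garbuno-I\~nigo, N\"usken and Reich \cite{GNR} proved convergence without a rate. Tan and Chen \cite{TC} proved exponential convergence. The purpose of this paper is to give a simpler proof of the latter result.

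\subsection{Main results}
Let $P^t$ be the transition semigroup of \eqref{eq:aldi}. For a signed measure $\nu$ and a weight $V\ge0$, put $\|\nu\|_{1+V}=\sup_{|\varphi|\le1+V}|\nu(\varphi)|$. We call the dynamics \emph{geometrically ergodic with weight $V$} if there are $B,\gamma>0$ such that
\begin{equation}\label{eq:geo}
\|P^t(X,\cdot)-\Pi_*\|_{1+V}\le B\,(1+V(X))\,e^{-\gamma t},\qquad X\in\M,\ t\ge0.
\end{equation}

\begin{itheorem}
Let $f$ have bounded Hessian and be strongly convex outside a ball, and let $N\ge d+2$. For each $0<s<N-d$ and all small $a>0$, the dynamics \eqref{eq:aldi} are geometrically ergodic with weight
\begin{equation}\label{eq:U}
U_{a,s}=\exp\Big(a\sum_{i=1}^N f(x_i)\Big)\sum_{k=1}^d\rho_k^{-s},\qquad \rho_k=\big((C^{-1})_{kk}\big)^{-1/2}.
\end{equation}
\end{itheorem}

The precise statements are Theorem~\ref{thm:drift} and Corollary~\ref{cor:geo}. They contain the main theorem of \cite{TC} for all $N\ge d+2$, in the same weighted norms (Remark~\ref{rem:TC}), and extend to the superquadratic potentials treated there (Remark~\ref{rem:tails}). We do not revisit the results of \cite{TC} on regularized or discretized dynamics.

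The proof uses two observations. First, $\sqrt N\rho_k$ is the distance from the $k$th column of $X$ to a subspace of codimension $N-d$ that does not depend on that column. This makes $\rho_k^{-s}$ an eigenfunction of the generator without potential, with eigenvalue $-s(N-d-s)/N$. Second, the error caused by the potential is controlled by one scalar ratio, which is small outside a compact subset of $\M$. Collapse and escape to infinity are therefore handled together.

\subsection{Related work}
Affine invariant ensemble samplers go back to Goodman and Weare \cite{GW}, and covariance preconditioning of Langevin particles was developed in \cite{LMW,GHLS,GNR}. The divergence form of the generator, the invariance of $\Pi_*$ and the connectedness of $\M$ appear in \cite{GNR}. We include short proofs. Exponential convergence of the mean-field limit is studied in \cite{TC2}. We know of no proof of the finite-ensemble theorem other than that of \cite{TC}.

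Two ingredients below are due to \cite{TC}. One is the idea of multiplying a negative power of the covariance by a small exponential of the energy. The other is Lemma~\ref{lem:spread}, a version of their Proposition~4. What we change is the treatment of the covariance and the way the estimates are combined.

The relation between $(C^{-1})_{kk}$ and the distance to a subspace is classical in regression. In random matrix theory it gives the negative second moment identity \cite[Lem.~A.4]{TV}. Column distances also occur in \cite[App.~B.6]{TC}, in a small-ball estimate for the discrete schemes. When $f=0$, the covariance is a Brownian motion with drift on positive definite matrices \cite{NRW,OC}. Lemma~\ref{lem:res} is an ensemble form of the known fact that the Schur complements of such a process are geometric Brownian motions.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, $e_k$ for the basis vectors of $\R^d$, and $\one\in\R^N$ for the vector of ones. With $\nabla_i$ the gradient in $x_i$, let
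\[
\cL_0u=\sum_i\nabla_i\cdot(C\nabla_iu),\qquad \Gamma(u,v)=\sum_i(\nabla_iu)^\top C\,\nabla_iv,\qquad \Gamma(u)=\Gamma(u,u).
\]
We further abbreviate
\[
F=\sum_if(x_i),\qquad g_i=\nabla f(x_i),\qquad T=\Tr C,\qquad H=1+\Gamma(F),\qquad \rho_*=\min_k\rho_k.
\]
A function on $\M$ is \emph{norm-like} if its sublevel sets are compact subsets of $\M$.

Section~\ref{sec:cts} introduces the residuals and states the results, and Section~\ref{sec:proofs} proves them. Superquadratic tails are treated in the appendix.

\section{Continuous time: geometric ergodicity}\label{sec:cts}
We begin by recalling the existing argument. For $N\ge d+3$, Tan and Chen \cite[Thm.~1]{TC} establish a Foster--Lyapunov condition for
\[
W_a=e^{aF/N}\Tr(C^{-1}).
\]
They compute the Hessian of $\Tr(C^{-1})$, prove several trace inequalities, and divide $\M$ into four regions by successive thresholds on $T$, $\Tr(C^{-1})$ and $F$. To reach $N=d+2$ they pass to $V_{a,\kappa}=e^{aF/N}\Tr(C^{-1})^\kappa$ with $\kappa\in(0,1)$, which needs a further computation \cite[App.~D]{TC}.

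We work instead with the divergence form of the generator $\cL$ of \eqref{eq:aldi}. The derivative of $C$ in the $q$th coordinate of $x_i$ is $(e_q\delta_i^\top+\delta_ie_q^\top)/N$. Hence $\nabla_i\cdot C=\frac{d+1}N\delta_i$, and
\begin{equation}\label{eq:gen}
\cL u=\cL_0u-\Gamma(F,u)=e^{F}\sum_i\nabla_i\cdot\big(e^{-F}C\nabla_iu\big).
\end{equation}

\subsection{Regression residuals}
Fix $k$ and let $y\in\R^N$ be the $k$th column of $X\in\M$. Let $\mathcal S$ be the span of $\one$ and the other $d-1$ columns. Since $\det C>0$, this space has dimension $d$. Let $Q$ be the orthogonal projection onto $\mathcal S^\perp$. Then $r=Qy$ is the residual of the least squares regression of the $k$th coordinate on the others.

\begin{lemma}\label{lem:res}
On $\M$ we have $|r|^2=N\rho_k^2$, $\rho_k^2\le T$, and
\begin{equation}\label{eq:res}
C\nabla_i\log\rho_k=\frac{r_i}{N}\,e_k,\qquad \Gamma(\log\rho_k)=\frac1N,\qquad \cL_0\log\rho_k=\frac{N-d}{N}.
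\end{equation}
\end{lemma}

\begin{proof}
Let $w=C^{-1}e_k$, so that $w_k=\rho_k^{-2}$, and set $\tilde r_i=\rho_k^2\,w\cdot\delta_i$. Then $y-\tilde r\in\mathcal S$. Also $\sum_i\tilde r_i=0$ and $\sum_i\tilde r_ix_i=N\rho_k^2Cw=N\rho_k^2e_k$, so $\tilde r\perp\mathcal S$. Thus $\tilde r=r$ and $|r|^2=r\cdot y=N\rho_k^2$. Since $\one\in\mathcal S$, we have $|r|^2\le NC_{kk}\le NT$.

From $d(\rho_k^{-2})=-w^\top(dC)w$ we get $\nabla_i\rho_k^{-2}=-\frac2N(w\cdot\delta_i)w$, that is, $\nabla_i\log\rho_k=r_iw/N$. This gives the first identity in \eqref{eq:res}, and $\Gamma(\log\rho_k)=|r|^2w_k/N^2=1/N$. Finally, $Q$ does not depend on $y$, so
\[
\cL_0\log\rho_k=\frac1N\sum_i\frac{\partial r_i}{\partial y_i}=\frac{\Tr Q}{N}=\frac{N-d}{N}.\qedhere
\]
\end{proof}

\subsection{Lyapunov function}
Our hypothesis is Assumption~1 of \cite{TC}.

\begin{assumption}\label{ass}
The function $f:\R^d\to[0,\infty)$ is $C^2$. There are $L,\mu,R>0$ such that $\|\nabla^2f\|\le L$ everywhere and $\nabla^2f(x)\succeq\mu I$ for $|x|\ge R$.
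\end{assumption}

\begin{theorem}\label{thm:drift}
Let Assumption~\ref{ass} hold, let $0<s<N-d$, and put $\lambda=s(N-d-s)/N$. For all sufficiently small $a>0$, the function $U=U_{a,s}$ in \eqref{eq:U} is norm-like, and
\begin{equation}\label{eq:drift}
\cL U\le-\frac\lambda2\,U+b\,1_\K
\end{equation}
for some $b\ge0$ and some compact $\K\subset\M$.
\end{theorem}

\begin{corollary}\label{cor:geo}
Suppose in addition that $N\ge d+2$. Then \eqref{eq:aldi} has a unique global solution in $\M$ from every $X\in\M$. It is positive Harris recurrent with unique invariant probability $\Pi_*$, and it satisfies \eqref{eq:geo} with $V=U_{a,s}$.
\end{corollary}

The proofs are given in Sections~\ref{ssec:drift} and~\ref{ssec:geo}.

\begin{remark}\label{rem:TC}
We have $U_{a,2}=W_{Na}$, and $s=2$ is allowed when $N\ge d+3$. This case is Theorem~1 and Corollary~1 of \cite{TC}. For $\kappa\in(0,1)$, the exponent $s=2\kappa$ is allowed for every $N\ge d+2$, and $V_{Na,\kappa}\le U_{a,2\kappa}\le d\,V_{Na,\kappa}$. So \eqref{eq:geo} also holds with the weights of \cite[App.~D]{TC}.
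\end{remark}

\begin{remark}\label{rem:tails}
Theorem~\ref{thm:drift} and Corollary~\ref{cor:geo} remain true if $f\ge0$ is $C^2$ and, for some $\ell\ge0$, $c_1,c_2>0$ and $R\ge1$,
\[
c_1|x|^\ell I\preceq\nabla^2f(x)\preceq c_2|x|^\ell I\qquad\text{for }|x|\ge R.
\]
This covers \cite[Rem.~2]{TC}. See Appendix~\ref{app:tails} for the proof.
\end{remark}

\section{Proofs}\label{sec:proofs}
Convexity enters only through the following lemma, which says that a widely spread ensemble dissipates much energy.

\begin{lemma}\label{lem:spread}
Under Assumption~\ref{ass}, there is $A\ge1$ such that $T\le A\sqrt H$ on $\M$. Moreover, $|\nabla f(x)|/|x|$ and $f(x)/|x|^2$ are bounded below by a positive constant for large $|x|$.
\end{lemma}

\begin{proof}
A segment meets the ball of radius $R$ in length at most $2R$. Integrating the Hessian from $z$ to $x$ therefore gives, for some constant $b_0$,
\[
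(x-z)\cdot\big(\nabla f(x)-\nabla f(z)\big)\ge\mu|x-z|^2-2R(\mu+L)|x-z|\ge\frac\mu2|x-z|^2-b_0.
\]
Taking $z=0$ shows that $x\cdot\nabla f(x)\ge\mu|x|^2/4$ for large $|x|$, which implies both growth bounds. Next, $\delta_j\delta_j^\top\preceq NC$ gives
\begin{equation}\label{eq:dg}
(\delta_j\cdot g_i)^2\le N\,g_i^\top Cg_i\le NH\qquad\text{for all }i,j.
\end{equation}
Take $(x,z)=(x_i,\bar x)$ and average over $i$. Since $\sum_i\delta_i=0$, we obtain
\[
\frac\mu2T-b_0\le\frac1N\sum_i\delta_i\cdot g_i\le\sqrt{NH}.
\]
The claim follows because $H\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:drift}}\label{ssec:drift}
Let $0<a\le1/2$, and write $U=\sum_kU_k$ with $U_k=e^{aF}\rho_k^{-s}$. By \eqref{eq:gen}, we have $\cL e^\phi=e^\phi[\cL_0\phi+\Gamma(\phi-F,\phi)]$ for any $C^2$ function $\phi$. With $\phi=aF-s\log\rho_k$, Lemma~\ref{lem:res} yields
\begin{equation}\label{eq:exact}
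\frac{\cL U_k}{U_k}=-\lambda+a\,\cL_0F-a(1-a)\,\Gamma(F)+s(1-2a)\,\Gamma(F,\log\rho_k).
\end{equation}
The $\delta_i$ and the $r_i$ both sum to zero. In the next display we may therefore replace $g_i$ by $g_i-\nabla f(\bar x)$, whose norm is at most $L|\delta_i|$. Using $d+1\le N$ and Cauchy--Schwarz,
\begin{equation}\label{eq:two}
\begin{aligned}
\cL_0F&=\sum_i\Tr\big(C\nabla^2f(x_i)\big)+\frac{d+1}N\sum_i\delta_i\cdot g_i\le2NLT,\\
|\Gamma(F,\log\rho_k)|&=\frac1N\Big|\sum_ir_i\,e_k\cdot g_i\Big|\le L\rho_k\sqrt T.
\end{aligned}
\end{equation}
Put $\theta=\min(s,1)$. Lemmas~\ref{lem:res} and~\ref{lem:spread} give $T\le A\sqrt H$ and $\rho_k\le\sqrt T\le A\sqrt H$. Hence, with $A_1=(2NLA)^2$ and $A_2=sLA^2$,
\[
\cL_0F\le\frac H4+A_1,\qquad s\,|\Gamma(F,\log\rho_k)|\le A_2H\Big(\frac{\rho_k}{\sqrt H}\Big)^\theta.
\]
Insert these bounds and $a(1-a)\Gamma(F)\ge a(H-1)/2$ into \eqref{eq:exact}, and take $a$ so small that $a(A_1+\frac12)\le\lambda/2$. Since $\theta\le s$, we have $\rho_k^\theta U_k\le e^{aF}\rho_*^{\theta-s}\le\rho_*^\theta U$. Summing over $k$ gives
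\begin{equation}\label{eq:master}
\frac{\cL U}{U}\le-\frac\lambda2-H\Big[\frac a4-dA_2\Big(\frac{\rho_*}{\sqrt H}\Big)^\theta\Big].
\end{equation}

Define $\varepsilon>0$ by $dA_2\varepsilon^\theta=a/4$. Then $\cL U\le-\lambda U/2$ except possibly where $\rho_*\ge\varepsilon\sqrt H$. Now $\Tr(C^{-1})=\sum_k\rho_k^{-2}\le d\rho_*^{-2}$, so
\begin{equation}\label{eq:lower}
C\succeq\frac{\rho_*^2}{d}\,I\qquad\text{and}\qquad H\ge\frac{\rho_*^2}{d}\sum_i|g_i|^2.
\end{equation}
The exceptional points thus lie in
\[
\K=\Big\{X:\ C\succeq\frac{\varepsilon^2}{d}I,\ \ \sum_i|g_i|^2\le\frac d{\varepsilon^2}\Big\}.
\]
This subset of $\M$ is closed in $\R^{N\times d}$, and it is bounded by Lemma~\ref{lem:spread}. Since $U$ and $\cL U$ are continuous, \eqref{eq:drift} follows.

Finally, suppose $U(X)\le u$. Then $\rho_*\ge u^{-1/s}$, so $C$ is bounded below by \eqref{eq:lower}. Also $e^{aF}\le u\rho_*^s\le u|X|^s$, so $X$ is bounded by Lemma~\ref{lem:spread}. Hence $U$ is norm-like. \qed

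\subsection{Proof of Corollary~\ref{cor:geo}}\label{ssec:geo}
The passage from a drift condition to convergence is standard \cite{MT}. We give the details, using two classical results.

\begin{proposition}[Dirichlet heat kernel; see {\cite[Chs.~2--3]{Fr}, \cite[Ch.~3]{Da}}]\label{prop:heat}
Let $O\subset\R^n$ be bounded, open and connected, with smooth boundary. Near $\overline O$, let $\Sigma$ be a smooth field of positive definite matrices and let $F$ be $C^2$. Consider the diffusion with generator $e^F\nabla\cdot(e^{-F}\Sigma\nabla)$, killed on leaving $O$. For each $t>0$, it has a transition density with respect to $e^{-F}dx$ that is symmetric, continuous and strictly positive on $O\times O$.
\end{proposition}

\begin{proposition}[Harris' theorem {\cite[Thms.~1.2 and~3.2]{HM}}]\label{prop:harris}
Let $P$ be a Markov kernel, and let $V\ge0$ satisfy $PV\le\beta V+b'$ with $\beta\in(0,1)$ and $b'<\infty$. Suppose that for each $u>0$ there are $\alpha>0$ and a probability $\nu$ with $P(x,\cdot)\ge\alpha\nu$ whenever $V(x)\le u$. Then $P$ has a unique invariant probability $\nu_*$, we have $\nu_*(V)<\infty$, and $\|P^n(x,\cdot)-\nu_*\|_{1+V}\le B(1+V(x))e^{-\gamma n}$ for some $B,\gamma>0$.
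\end{proposition}

\textbf{Non-explosion.} The coefficients of \eqref{eq:aldi} are locally Lipschitz on $\M$, so there is a unique solution until it leaves every compact subset of $\M$. Put $c=\lambda/2$ and $\tau_n=\inf\{t:U(X_t)\ge n\}$. It\^o's formula and \eqref{eq:drift} give
\[
\mathbb E\big[e^{c(t\wedge\tau_n)}U(X_{t\wedge\tau_n})\big]\le U(X_0)+\frac bc\,e^{ct}.
\]
Thus $\mathbb P(\tau_n\le t)=O(1/n)$, and the solution is global because $U$ is norm-like. By Fatou's lemma,
\begin{equation}\label{eq:PU}
P^tU\le e^{-ct}U+b/c.
\end{equation}

\textbf{Connectedness.} Let the columns of $E\in\R^{N\times(N-1)}$ be a basis of $\one^\perp$. Then $\M$ consists of the matrices $\one m^\top+EZ$, where $m\in\R^d$ and $Z\in\R^{(N-1)\times d}$ has rank $d$. Since $N-1>d$, these $Z$ are exactly the matrices formed by the first $d$ columns of an element of the connected group $\mathrm{GL}^+(N-1,\R)$. So $\M$ is connected. Its complement is the zero set of a nonzero polynomial, so $\Pi_*(\M)=1$.

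\textbf{Invariance and minorization.} Exhaust $\M$ by an increasing sequence of bounded connected open sets $O_n$ with smooth boundary and $\overline{O_n}\subset\M$. By \eqref{eq:gen}, Proposition~\ref{prop:heat} applies to each of them. Let $p^n_t$ be the killed densities with respect to $\Pi_*$. By non-explosion they increase to a density of $P^t$. This density is symmetric and $P^t1=1$, so $\Pi_*$ is invariant. Each sublevel set of $U$ lies in a compact set $\K'$ with $\Pi_*(\K')>0$, and $\K'\subset O_n$ for some $n$. Therefore
\[
P^1(X,\cdot)\ge\Big(\min_{\K'\times\K'}p^n_1\Big)\,\Pi_*(\cdot\cap\K'),\qquad X\in\K',
\]
and the minimum is positive.

\textbf{Conclusion.} Proposition~\ref{prop:harris} applied to $P^1$ gives uniqueness of $\Pi_*$, and \eqref{eq:geo} at integer times. For $t=n+h$ with $h\in[0,1)$, apply the bound at time $n$ to $P^h\varphi$. This suffices, since $\Pi_*(P^h\varphi)=\Pi_*(\varphi)$, and $|\varphi|\le1+U$ implies $|P^h\varphi|\le(1+b/c)(1+U)$ by \eqref{eq:PU}.

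Lastly, consider the probability that the unit-time chain visits a given set of positive $\Pi_*$-measure infinitely often. As a function of the initial state it is bounded and $P^1$-harmonic, so it is constant by \eqref{eq:geo}. The constant is positive by invariance of $\Pi_*$, and hence equals $1$ by L\'evy's zero--one law. This is positive Harris recurrence. \qed

\section{Discussion}
The residuals explain the particle thresholds in \cite{TC}. With the other columns fixed, $\sqrt N\rho_k$ is the distance to a subspace of codimension $N-d$. So $\Pi_*(U_{a,s})=\infty$ when $s\ge N-d$. By Section~\ref{ssec:geo}, a Foster--Lyapunov condition for $U_{a,s}$ would make this integral finite. The range of $s$ in Theorem~\ref{thm:drift} is therefore sharp. In particular, no such condition can hold for $W_a$ when $N=d+2$.

The hypothesis $N\ge d+2$ was used only to make $\M$ connected. For $N=d+1$, Theorem~\ref{thm:drift} still applies with $s<1$, and $\M$ has two components, distinguished by the sign of $\det Z$. The proof of Corollary~\ref{cor:geo} then gives geometric ergodicity on each component, with $\Pi_*$ conditioned on that component.

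As in \cite{TC}, the minorization constant is not explicit, so we do not obtain the dependence of the rate $\gamma$ on $N$ and $d$.

\appendix
\section{Proof of Remark~\ref{rem:tails}}\label{app:tails}
Let $m=\max_i|x_i|$ and $\Lambda=(1+m)^\ell$. Choose $L$ so that $\|\nabla^2f(x)\|\le L(1+|x|)^\ell$ for all $x$. Then $\|\nabla^2f\|\le L\Lambda$ on the convex hull of the ensemble. The proof of Lemma~\ref{lem:spread} uses the bound on $\|\nabla^2f\|$ only inside the ball of radius $R$. So that lemma still holds, with $\mu=c_1$ and with $L_0=\sup_{|x|\le R}\|\nabla^2f(x)\|$ in place of $L$. We claim that it improves to
\begin{equation}\label{eq:LT}
\Lambda T\le A'\sqrt H
\end{equation}
for some $A'\ge1$. This is clear when $m\le2R$. Otherwise, label the particles so that $|x_1|=m$. The quarter of the segment $[x_1,x_j]$ next to $x_1$ stays in $\{|x|\ge m/2\}$, so
\[
\frac{c_1}4\Big(\frac m2\Big)^\ell|x_1-x_j|^2\le(x_1-x_j)\cdot(g_1-g_j)+2RL_0|x_1-x_j|.
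\]
The first term on the right is at most $4\sqrt{NH}$ by \eqref{eq:dg}. The second is $O(\sqrt H)$, because $|x_1-x_j|\le2\sqrt{NT}$. Since $T\le\max_j|x_1-x_j|^2$, this proves \eqref{eq:LT}.

The bounds \eqref{eq:two} now hold with $T$ and $\rho_k$ replaced by $\Lambda T$ and $\sqrt\Lambda\rho_k$ on their right-hand sides. Using \eqref{eq:LT} in place of Lemma~\ref{lem:spread}, we obtain \eqref{eq:master} with $\sqrt\Lambda\rho_*$ in place of $\rho_*$. At the exceptional points, where $\sqrt\Lambda\rho_*\ge\varepsilon\sqrt H$, \eqref{eq:lower} gives
\[
C\succeq\frac{\varepsilon^2}{d\Lambda}I,\qquad\sum_i|g_i|^2\le\frac{d\Lambda}{\varepsilon^2}.
\]
Integrating the Hessian along rays shows that $\sum_i|g_i|^2$ is at least a positive constant times $m^{2\ell+2}$ for large $m$. The second inequality therefore bounds $m$, and the first then bounds $C$ from below. So the exceptional points lie in a compact subset of $\M$. The norm-like property and Section~\ref{ssec:geo} are unchanged. \qed

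\end{document}
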